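\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\MM{\mathfrak{M}}
\def\KK{\mathfrak{K}}
\def\FF{\mathcal{F}}
\def\II{\mathcal{S}}
\def\XX{\mathcal{X}}
\def\Z{\mathsf{Z}_{2}}
\def\Zo{\mathsf{Z}_{2}^{\omega}}
\def\RCAo{\mathsf{RCA}_{0}^{\omega}}
\def\ACAo{\mathsf{ACA}_{0}^{\omega}}
\def\QFAC{\textup{\textsf{QF-AC}}}
\def\CA{\textup{\textsf{-CA}}}
\def\SEP{\textup{\textsf{-SEP}}}
\def\PIT{\mathsf{PIT}}
\def\HB{\mathsf{HB}}
\def\HBU{\mathsf{HBU}_{\mathsf{c}}}
\def\NIN{\mathsf{NIN}}
\def\NCC{\mathsf{NCC}}
\def\NCCb{\mathsf{NCC}_{\mathsf{b}}}
\def\NCCw{\mathsf{NCC}_{\mathsf{w}}}
\def\BOOT{\mathsf{BOOT}}
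\def\BP{\mathsf{BP}}
\def\CB{\mathsf{CB}}
\def\ZFC{\mathsf{ZFC}}

\begin{document}
\title[Pincherle's theorem and the enumeration degrees]{Pincherle's theorem, comprehension, and the enumeration degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many theorems studied in higher-order Reverse Mathematics are statements about \emph{$\Sigma$-sets}: sets of numbers defined by one existential function quantifier with a type two parameter. We determine which families of $\Sigma$-sets can occur. Over any countable $\omega$-model of second-order arithmetic in which definable sets have the Baire property, the countable families of $\Sigma$-sets of models of $\Zo$ are exactly the countable enumeration ideals. We use this to answer a question of Normann and Sanders for two forms of Pincherle's theorem. In $\beta$-models, any comprehension axiom for $\Sigma$-sets that yields the textbook theorem, the uniform theorem, or merely the uncountability of the reals, yields the existence of \emph{all} $\Sigma$-sets. Hence none of these theorems is equivalent to a set of such axioms. The textbook theorem amounts to bounded numerical choice, and does not follow from the Heine-Borel theorem for arbitrary coverings. Our separations also hold in second-order arithmetic, for $\Sigma^{1}_{3}$-formulas.
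\end{abstract}
\maketitle

\section{Introduction}
\subsection{Local-to-global principles and their models}
Separation results in second-order Reverse Mathematics (RM hereafter; see \cite{Sim}) often rest on a simple fact: the $\omega$-models of the base theory are the Turing ideals. Questions about implications thereby become questions about Turing degrees. In Kohlenbach's higher-order RM (\cite{Koh}), models have instead been built one at a time. We show that, for a large class of third-order statements, the role of the Turing degrees is played by the \emph{enumeration degrees}. Our main application concerns the following local-to-global principle from 1882.

\begin{thm}[Pincherle]\label{pin}
Every locally bounded function on Cantor space is bounded.
\end{thm}

Normann and Sanders show in \cite{NS1} that this theorem is not provable in $\Zo$, a higher-order version of full second-order arithmetic. Yet it follows from weak K\"onig's lemma with countable choice, and from Kleene's quantifier $(\exists^{3})$ without choice. They conclude that the main question of RM has no unambiguous answer here. They also argue that comprehension is a poor measure of uncountable compactness (\cite[Remark 4.31]{NS1}). The evidence is the failure of one particular family of comprehension axioms, which leaves open that some other axiom fits exactly. Informally, our results are as follows.
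\begin{enumerate}
\item[(a)] Given the Baire property for definable sets, $\Zo$ places no constraint on the $\Sigma$-sets other than closure under joins and enumeration reducibility.
\item[(b)] No comprehension axiom for $\Sigma$-sets fits. Each one either yields all $\Sigma$-sets, or yields neither Theorem \ref{pin} nor the uncountability of the reals.
\item[(c)] Theorem \ref{pin} is a bounded choice principle, and it is logically independent of open-cover compactness.
\end{enumerate}
We formulate the questions in Section \ref{questions} and the precise answers in Section \ref{answers}.

\subsection{Questions concerning Pincherle's theorem}\label{questions}
First of all, write $C=2^{\N}$, let $\overline{f}n$ be the initial segment of $f$ of length $n$, and let $[\sigma]$ be the set of extensions of $\sigma$ in $C$. Following \cite{NS1}, Theorem \ref{pin} is the statement that for all $F:C\to\N$,
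\begin{equation}\tag{$\PIT_{o}'$}
(\forall f\in C)(\exists n)(\forall g\in[\overline{f}n])(F(g)\leq n)\to(\exists m)(\forall g\in C)(F(g)\leq m).
\end{equation}
The variant $\PIT_{o}$ assumes a \emph{modulus}, i.e.\ a functional providing $n$ from $f$. The uniform variant $\PIT_{\mathsf{u}}$ adds that $m$ depends only on the modulus. In $\omega$-models, $\PIT_{\mathsf{u}}$ is equivalent to the following form of compactness (\cite[Cor.\ 4.7]{NS1}):
\begin{equation}\tag{$\HBU$}
(\forall G:C\to\N)(\exists f_{0},\dots,f_{k}\in C)\big(C=\textstyle\bigcup_{i\leq k}[\overline{f_{i}}G(f_{i})]\big).
\end{equation}
This in turn implies $\NIN$, the statement that there is no injection from $C$ to $\N$. So do many other theorems of analysis (\cite{NS3}).

\smallskip

Secondly, a \emph{$\Sigma$-set} is a collection of the form $\{n:(\exists f\in\N^{\N})(Y(f,n)=0)\}$, where $Y$ is a functional. It need not exist as an object of the model at hand. The axiom $\BOOT$ of \cite{San}, a version of Feferman's projection principle, says that all $\Sigma$-sets exist. Several principles from the literature are statements about $\Sigma$-sets, including $\Delta$-comprehension, $\Sigma$-separation, and the numerical choice principles of \cite{NS2,ST}. We consider the following questions, the second of which is (Q3) of \cite{NS1}.
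\begin{enumerate}
\item[(Q1)] Which families of sets are the $\Sigma$-sets of a model of $\Zo$?
\item[(Q2)] Which comprehension axioms prove Pincherle's theorem?
\item[(Q3)] How much choice does Pincherle's theorem need, and can compactness replace it?
\end{enumerate}

\subsection{Answers regarding Pincherle's theorem}\label{answers}
All undefined notions can be found in Section \ref{prelim}. The scheme $\BP$ says that second-order definable sets of reals have the Baire property.

\smallskip

First of all, we answer (Q1) in the style of Scott's theorem on the sets represented in completions of arithmetic (\cite{Sco}).

\begin{thm}[Representation]\label{A}
Let $M$ be a countable $\omega$-model of $\Z+\BP$, and let $\II$ be a countable family of subsets of $\N$. Then $\II$ is the family of $\Sigma$-sets of an $\omega$-model of $\Zo$ with reals $M$ if and only if $\II$ is an enumeration ideal over $M$.
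\end{thm}

Secondly, (Q2) calls for a general notion of comprehension axiom.

\begin{defi}\label{compdef}
A \emph{comprehension axiom for $\Sigma$-sets} is a sentence of the form
\[
\text{for every $\Sigma$-set $A$ and set $Z$ with $\theta(A,Z)$, the set $\{n:\psi(n,A,Z)\}$ exists,}
\]
where $\theta$ and $\psi$ are arbitrary arithmetical formulas.
\end{defi}

Both $\BOOT$ and $\Delta$-comprehension have this form. So does the statement that the points of a given arithmetically presented space exist whenever their neighbourhood filters are $\Sigma$-sets.

\begin{thm}[Dichotomy]\label{B}
For a comprehension axiom $\Gamma$ for $\Sigma$-sets, the following are equivalent.
\begin{enumerate}
\item[(i)] Every $\beta$-model of $\Zo+\Gamma$ satisfies $\PIT_{o}'$.
\item[(ii)] Every $\beta$-model of $\Zo+\Gamma$ satisfies $\PIT_{\mathsf{u}}$.
\item[(iii)] Every $\beta$-model of $\Zo+\QFAC^{0,1}+\Gamma$ satisfies $\NIN$.
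\item[(iv)] Every $\beta$-model of $\ACAo+\Gamma$ satisfies $\BOOT$.
\end{enumerate}
None of $\PIT_{o}'$, $\PIT_{\mathsf{u}}$, $\HBU$, and $\NIN$ is equivalent over $\Zo$ to a set of such axioms.
\end{thm}

Thirdly, we answer (Q3). The choice principle $\NCC$ was introduced in \cite{NS2} as a substitute for countable choice, and it is asked there whether the weaker $\NCCw$ would do. We write $\NCCb$ for the bounded case of $\NCC$, and $\HB$ for the Heine-Borel theorem for arbitrary $\Sigma$-sets of neighbourhoods. We write $\CB$ for the conjunction of $\HBU$, the Lindel\"of lemma for Baire space, and non-monotone induction for functionals $C\to C$. The last principle is proposed in \cite[Remark 3.17]{NS1} as an upper bound for most of the theorems studied there.

\begin{thm}[Classification]\label{C}
In $\omega$-models of $\ACAo$, we have $\PIT_{o}'\leftrightarrow\NCCb$. Moreover, there are $\beta$-models $\MM_{1},\dots,\MM_{4}$ of $\Zo+\HB+\CB$ as follows.
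\[
\begin{array}{c|c|c}
&\text{satisfies}&\text{does not satisfy}\\ \hline
\MM_{1}&\Delta\CA&\Pi\SEP\\
\MM_{2}&\Pi\SEP+\NCCw&\PIT_{o}'\\
\MM_{3}&\PIT_{o}'&\NCCw\\
\MM_{4}&\NCC&\BOOT
\end{array}
\]
\end{thm}

In particular, neither $\HB$ nor the uniform theorem $\PIT_{\mathsf{u}}$ implies the textbook theorem $\PIT_{o}'$ over $\Zo$. The usual proof breaks down because the neighbourhoods on which $F$ has a given bound form the \emph{complement} of a $\Sigma$-set. Conversely, $\PIT_{o}'$ does not imply $\HB$, by \cite[Theorem 4.3]{NS1}.

\smallskip

Finally, Section \ref{subtle} shows that Theorem \ref{A} needs some hypothesis on $M$, and transfers the separations to second-order arithmetic.

\begin{rem}[Earlier work]
The analogy between $\Sigma$-sets and $\Sigma^{0}_{1}$-sets is developed in \cite{San}, and trees given by $\Sigma$-formulas occur in \cite{ST}. Steel (\cite{Ste}) controls definability by admitting only selected generic witnesses. With this method, Montalb\'an (\cite{Mon}) places $\Pi^{1}_{1}$-separation strictly between $\Delta^{1}_{1}$-comprehension and $\Sigma^{1}_{1}$-choice. Kanovei and Lyubetsky code sets by omitting generic reals in \cite{KL2}. Theorem~\ref{A} differs in that the reals are fixed in advance and the family of definable sets is prescribed exactly.
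\end{rem}

\begin{rem}[Scope]
Some restriction on $\theta$ in Definition \ref{compdef} is unavoidable. If $\theta$ could quantify over the reals of the model, then `every counterexample to $\NCCb$ exists' would be a comprehension axiom equivalent to $\NCCb$. The definition also excludes axioms that constrain the witnesses $f$, say by requiring uniqueness. Moreover, we do not answer (Q2) for the variant $\PIT_{o}$, which holds in both models behind the dichotomy.
\end{rem}

\section{Preliminaries}\label{prelim}
Our metatheory is $\ZFC$. A \emph{real} is a function $\N\to\N$, and sets are identified with their characteristic functions. Using a bijective pairing function, the \emph{columns} of a real $f$ and of a set $A$ are $(f)_{m}=\lambda k.f(\langle m,k\rangle)$ and $A_{m}=\{k:\langle m,k\rangle\in A\}$.

\subsection{Models and ideals}
The base theory $\RCAo$ of \cite{Koh} consists of basic arithmetic, the typed combinators, primitive recursion at type $0$, extensionality, quantifier-free induction, and quantifier-free choice $\QFAC^{1,0}$. The system $\ACAo$ adds Feferman's search operator $\mu$. The system $\Zo$ further adds, for each $k$, a functional $S_{k}^{2}$ deciding $\Sigma^{1}_{k}$-formulas with real parameters. The axiom $\QFAC^{0,1}$ turns $(\forall n)(\exists f)(Y(f,n)=0)$ into a sequence of witnesses.

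An \emph{$\omega$-model} has the standard natural numbers. It is a \emph{$\beta$-model} if its reals are correct about $\Sigma^{1}_{1}$-formulas. The $\Sigma$-sets of an $\omega$-model are actual subsets of $\N$.

Every $W\subseteq\N$, viewed as a set of pairs $(n,D)$ with $D$ finite, defines a monotone \emph{enumeration operator}
\[
W(A)=\{n:(\exists D\subseteq A)((n,D)\in W)\}.
\]

\begin{defi}
Let $M$ be an $\omega$-model of $\mathsf{ACA}_{0}$. An \emph{enumeration ideal over $M$} is a non-empty family $\II$ of subsets of $\N$ closed under $\oplus$ and under all operators $W\in M$. The ideal \emph{generated} by $A$ is $\{W(A):W\in M\}$.
\end{defi}

Equivalently, $\II$ is an ideal under enumeration reducibility $\leq_{e}$ that contains all sets in $M$. The $\Sigma$-sets of an $\omega$-model of $\ACAo$ form an enumeration ideal over its reals. Indeed, a witness for $n\in W(A)$ is a real coding a suitable $D$ together with witnesses for the finitely many elements of $D$. This is the easy half of Theorem \ref{A}.

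\subsection{Principles about $\Sigma$-sets}\label{princ}
Each of the following is asserted for all $\Sigma$-sets $A$.
\begin{itemize}
\item $\BOOT$: $A$ exists.
\item $\Delta\CA$: if the complement of $A$ is a $\Sigma$-set, then $A$ exists.
\item $\NCC$: if all $A_{n}$ are non-empty, there is $g$ with $g(n)\in A_{n}$ for all $n$.
\item $\NCCw$: if all $A_{n}$ are non-empty, there is $g$ with $\min A_{n}\leq g(n)$ for all $n$.
\item $\NCCb$: the case of $\NCC$ where there is $b$ with $A_{n}\subseteq[0,b(n)]$ for all $n$.
\item $\Pi\SEP$: the case of $\NCC$ where $A_{n}\subseteq\{0,1\}$ for all $n$.
\item $\HB$: if $A$ is a set of binary strings and every $f\in C$ has an initial segment in $A$, then finitely many $[\sigma]$ with $\sigma\in A$ cover $C$.
\end{itemize}
Thus $\Pi\SEP$ says that disjoint complements of $\Sigma$-sets can be separated, and $\HB$ is the Cantor space form of $\mathsf{HBU}^{\mathsf{bs}}$ from \cite[\S5.1]{NS1}. In $\omega$-models of $\ACAo$ we have
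\begin{gather*}
(\BOOT\vee\QFAC^{0,1})\to\NCC,\qquad\NCC\leftrightarrow(\NCCw+\NCCb),\\
\NCCb\to\Pi\SEP\to\Delta\CA,\qquad\BOOT\to\HB\to\HBU\to\NIN.
\end{gather*}
For the last implication, an injection $Y$ gives neighbourhoods $[\overline{f}(Y(f)+2)]$ of total measure at most $1/2$. The other implications are immediate.

Also, $\HB$ implies that disjoint $\Sigma$-sets $B^{0},B^{1}$ can be separated, and hence $\Delta\CA$. Indeed, consider the strings $\sigma$ such that $\sigma(n)\neq i$ for some $i<2$ and some $n<|\sigma|$ in $B^{i}$. They form a $\Sigma$-set with no finite sub-covering, so some real avoids them all.

\subsection{The Baire property and generic reals}\label{baire}
The scheme $\BP$ says, for each second-order formula $\varphi(x)$ with parameters, that there are codes for an open set $O\subseteq C$ and a sequence of dense open sets on whose intersection $\varphi(x)\leftrightarrow x\in O$ holds. Countably many finite powers of $C$ embed in $C$ as disjoint clopen sets. Hence $\BP$ also provides a single code for a definable sequence of subsets of such powers.

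By Shelah's theorem \cite{She}, one can force that all projective sets have the Baire property, without large cardinals. So there is a countable transitive model of this statement and of any given finite part of $\ZFC$. We fix such a model, for a part large enough to prove $\CB$, and let $M^{\circ}$ be its set of reals. It is a countable $\beta$-model of $\Z+\BP$ in which $\CB$ holds for all definable functionals.

A tuple $\vec{x}$ from $C$ is \emph{generic over} a real $u$ if it lies in every dense open set with a code arithmetical in $u$. We use the following standard facts.
\begin{itemize}
\item An $\omega$-model of $\Z$ containing $u$ contains tuples generic over $u$ in every basic open set.
\item If $\vec{x}$ is generic over $u$ and $\vec{y}$ is generic over $u\oplus\vec{x}$, then every tuple of distinct entries of $(\vec{x},\vec{y})$ is generic over $u$.
\item If $\vec{x}$ is generic over $u$, then no entry of $\vec{x}$ is arithmetical in $u$, and $\vec{x}$ is not on the boundary of an open set with a code arithmetical in $u$.
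\end{itemize}

\section{Higher-order arithmetic and the enumeration degrees}\label{rep}
We prove Theorem \ref{A}. The plan is to attach the elements of the sets in $\II$, as labels, to a sparse sequence of generic reals in $M$. A computation from one real meets only finitely many labelled reals. By genericity, a function quantifier can then detect which labels occur, and nothing else.

In Sections \ref{programs} and \ref{construction}, $M$ is a countable $\omega$-model of $\Z+\BP$, and `definable' means definable over $M$ with parameters.

\subsection{Programs and type structures}\label{programs}
For $Y:M\to\N$, put $Y^{*}(f)=\lambda m.Y((f)_{m})$. An \emph{oracle} is a map $\Lambda:M\to\N$ such that each $f\in M$ has only finitely many distinct columns on which $\Lambda$ is non-zero. In that case $\Lambda^{*}(f)\in M$ for all $f\in M$.

\begin{defi}
A \emph{program} is a finite list $\pi=(H_{0},\dots,H_{d})$ of definable maps $M\to M$. Its \emph{run} on $f$ with oracle $\Lambda$ is given by
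\[
f_{0}=H_{0}(f),\qquad f_{t+1}=H_{t+1}(f_{t}\oplus\Lambda^{*}(f_{t}))\quad(t<d).
\]
The output is $\pi^{\Lambda}(f)=f_{d}$, and the run \emph{accepts} if $f_{d}(0)=0$. The \emph{queries} of the run are the columns of $f_{0},\dots,f_{d-1}$.
\end{defi}

The queries of a run are the columns of a single real in $M$. Any oracle that agrees with $\Lambda$ on them produces the same run.

Programs are closed, uniformly in the oracle, under the following operations.
\begin{itemize}
\item \emph{Composition}: concatenate the lists, merging the two maps at the junction.
\item \emph{Pairing} $f\mapsto F(f)\oplus G(f)$: run the programs in turn, keeping the input and the first output in extra columns.
\item \emph{Parallel application}, which sends $f$ to the real with columns $F((f)_{m})$: store the $k$-th column of the state of the $m$-th run as column $\langle m,k\rangle$. By comprehension in $M$, each $H_{t}$ can be applied to all runs at once.
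\end{itemize}
These closure properties suffice for a model in all finite types. The construction is the standard one for quasi-topological spaces (compare \cite{EX}).

\begin{lem}\label{types}
Let $\FF$ be a set of maps $M\to M$ that contains the definable maps and is closed under composition, pairing, and parallel application. There is an $\omega$-model of $\Zo$ with reals $M$ whose type two objects are the maps $f\mapsto F(f)(0)$ for $F\in\FF$.
\end{lem}
\begin{proof}
A \emph{space} is a set $X$ with a family of maps $M\to X$, called \emph{plots}, that contains the constants and is closed under precomposition with $\FF$. A \emph{morphism} is a map that sends plots to plots under composition. The plots of $X\times Y$ are the pairs of plots. Let $Y^{X}$ be the set of morphisms, where $q:M\to Y^{X}$ is a plot if $f\oplus g\mapsto q(f)(p(g))$ is a plot for every plot $p$ of $X$.

By pairing, $Y^{X}$ is a space. Evaluation is a morphism, by precomposition with $f\mapsto f\oplus f$. Currying preserves morphisms, by precomposition with the two projections and because constants are plots. Thus any space generates an extensional type structure containing the combinators. We start from $\N$, with the plots $f\mapsto F(f)(0)$ for $F\in\FF$.

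Each $g\in M$ is a morphism $\N\to\N$. Conversely, if $g$ is a morphism, then $f\mapsto g(f(0))$ is a plot, and parallel application gives $g\in M$. Hence the objects of type one are the elements of $M$. Each $q\in\FF$ is a plot of this space. Conversely, if $q$ is a plot, then so is $f\oplus g\mapsto q(f)(g(0))$, and parallel application gives $q\in\FF$. The objects of type two are therefore as stated.

In particular, the arithmetic operations, the recursor, $\mu$, and the $S^{2}_{k}$ belong to the structure, being definable. Finally, $\mu$ yields $\QFAC^{1,0}$, and induction holds as the numbers are standard.
\end{proof}

\subsection{The representation theorem}\label{construction}
Call a sentence \emph{countably based} if it has the form $(\forall Y)(\exists f)\chi(f,Y^{*}(f))$ with $\chi$ second-order. Each conjunct of $\CB$ can be put in this form. The real $f$ codes the sub-covering, or the well-ordered stages of the induction, and lists the points at which $Y$ is consulted. The following theorem completes the proof of Theorem \ref{A}.

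\begin{thm}\label{main}
Let $\II$ be a countable enumeration ideal over $M$. There is an $\omega$-model $\MM$ of $\Zo$ with reals $M$ whose $\Sigma$-sets are exactly the members of $\II$. Moreover, $\MM$ satisfies every countably based sentence that holds in $M$ for all definable $Y$.
\end{thm}
\begin{proof}
List $\II$ as $B^{0}=\N,B^{1},B^{2},\dots$ and put
\[
L_{i}=\{\langle j,a\rangle:j\leq i\wedge a\in B^{j}\}\in\II,\qquad L=\textstyle\bigcup_{i}L_{i}.
\]
At step $k$ we choose a real $u_{k}\in M$, a \emph{marker} $w_{k}\in M\cap C$ generic over $u_{k}$, and a \emph{label} $\ell_{k}\in L$. We make sure that $u_{k}$ computes all earlier $u_{j}$ and $w_{j}$, and the $k$-th element of a fixed list of $M$. Then the markers are distinct, and each $f\in M$ has only finitely many markers among its columns. So we obtain oracles
\[
\Lambda_{i}(f)=\begin{cases}\ell_{k}+1&\text{if $f=w_{k}$ and $\ell_{k}\in L_{i}$,}\\0&\text{otherwise.}\end{cases}
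\]
By the usual bookkeeping, we carry out the following countably many tasks, one per step.

\smallskip

\emph{Task 1.} For each $\ell\in L$ and binary string $\sigma$, choose $\ell_{k}=\ell$ and $w_{k}\in[\sigma]$ at infinitely many steps $k$.

\smallskip

\emph{Task 2.} For each program $\pi$ and each $i$, do the following at some step $k$. Let $\Xi$ agree with $\Lambda_{i}$ on $w_{0},\dots,w_{k-1}$ and be zero elsewhere. For a tuple of numbers $\vec{\ell}$ and an equally long tuple $\vec{x}$ of distinct elements of $C$, let $\Xi[\vec{x},\vec{\ell}\,]$ be $\Xi$ modified so that each entry of $\vec{x}$ is sent to the successor of the corresponding entry of $\vec{\ell}$. Let $\varphi(n,\vec{\ell},\vec{x},\vec{y})$ be the statement:
\begin{quote}
the entries of $\vec{x}$ are distinct, and there is $f$ such that the run of $\pi$ on $\langle n\rangle*f$ with oracle $\Xi[\vec{x},\vec{\ell}\,]$ accepts and queries no entry of $\vec{y}$.
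\end{quote}
Since $\Xi$ has finite support, this is a second-order formula with parameters in $M$. By $\BP$, there is $c\in M$ coding open sets $O(n,\vec{\ell},j)\subseteq C^{|\vec{\ell}|+j}$ such that
\begin{equation}\label{bp}
M\models\varphi(n,\vec{\ell},\vec{x},\vec{y})\iff(\vec{x},\vec{y})\in O(n,\vec{\ell},|\vec{y}|)
\end{equation}
for all $(\vec{x},\vec{y})$ in $M$ that are generic over $c$. Here $C^{0}$ is a point, and that case is covered by comprehension. We let $u_{k}$ compute $c$.

\smallskip

\emph{Task 3.} Suppose $(\pi,i)$ was treated at step $k$. Let $n\in\N$, and let $\vec{x}$ be a possibly empty tuple of distinct markers of index at least $k$, whose labels $\vec{\ell}$ lie in $L_{i}$. Do the following at some step $k'>k$ after $\vec{x}$ has been chosen. Let $\vec{y}$ list the markers of index in $[k,k')$ that are not in $\vec{x}$. If $\varphi(n,\vec{\ell},\vec{x},\vec{y})$ holds, pick a witness $f$ and let $u_{k'}$ compute the queries of its run.

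\smallskip

This ends the construction. The value $\Lambda_{i}(f)$ is a computable function of $\Lambda_{i+1}(f)$. Hence the sets $\{\pi^{\Lambda_{i}}:\pi\text{ a program}\}$ increase with $i$, and their union $\FF$ satisfies the hypotheses of Lemma \ref{types}. Let $\MM$ be the resulting model. By Task 1, we have $a\in B^{i}$ if and only if $(\exists f)(\Lambda_{i}(f)=\langle i,a\rangle+1)$. So each member of $\II$ is a $\Sigma$-set.

Conversely, every $\Sigma$-set of $\MM$ has the form
\[
B=\{n:(\exists f\in M)(\text{$\pi$ accepts $\langle n\rangle*f$ with oracle $\Lambda_{i}$})\}
\]
for some $\pi$ and $i$. Let $k,\Xi,\varphi,c,O$ be as in Task 2 for $(\pi,i)$. Every tuple of distinct markers of index at least $k$ is generic over $c$. Define $W\in M$ by
\[
(n,D)\in W\iff O(n,\vec{\ell},0)\neq\emptyset\text{ for some tuple $\vec{\ell}$ with entries in $D$}.
\]
We show that $B=W(L_{i})$, so that $B\in\II$.

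\smallskip

First of all, let $f$ witness $n\in B$. Let $\vec{x}$ list the finitely many markers queried by its run that have index at least $k$ and label in $L_{i}$, and let $\vec{\ell}$ list their labels. Then $\Xi[\vec{x},\vec{\ell}\,]$ agrees with $\Lambda_{i}$ on all queries, so $\varphi(n,\vec{\ell},\vec{x},\langle\rangle)$ holds. By \eqref{bp} we have $\vec{x}\in O(n,\vec{\ell},0)$, whence $n\in W(L_{i})$.

\smallskip

Secondly, suppose $O(n,\vec{\ell},0)\neq\emptyset$, where $\vec{\ell}$ has entries in $L_{i}$. By Task 1, this open set contains a tuple $\vec{x}$ of distinct markers of index at least $k$ with labels $\vec{\ell}$. By \eqref{bp}, some $f$ witnesses $\varphi(n,\vec{\ell},\vec{x},\langle\rangle)$. Let $q\in M$ list the queries of its run. The difficulty is that these may include other markers.

Let $k'$ and $\vec{y}$ be as in Task 3 for $(\pi,i,n,\vec{x})$. Every neighbourhood of $\vec{y}$ contains a tuple $\vec{z}$ from $M$ that is generic over $c\oplus\vec{x}\oplus q$. No entry of $\vec{z}$ is a column of $q$, so $f$ witnesses $\varphi(n,\vec{\ell},\vec{x},\vec{z})$. By \eqref{bp}, $(\vec{x},\vec{z})\in O(n,\vec{\ell},|\vec{y}|)$. Thus $(\vec{x},\vec{y})$ lies in the closure of this open set. Being generic over $c$, it lies in the set itself, and $\varphi(n,\vec{\ell},\vec{x},\vec{y})$ holds.

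Task 3 therefore picked an accepting run with oracle $\Xi[\vec{x},\vec{\ell}\,]$ that queries no entry of $\vec{y}$. It queries no marker of index at least $k'$ either, as these are generic over $u_{k'}$. So $\Lambda_{i}$ agrees with $\Xi[\vec{x},\vec{\ell}\,]$ on all its queries, and $n\in B$.

\smallskip

Finally, suppose $(\forall Y)(\exists f)\chi(f,Y^{*}(f))$ holds in $M$ for definable $Y$. Fix a program $\rho$ and an index $i$, and write $Y_{\Lambda}(f)=\rho^{\Lambda}(f)(0)$. There is a program $\pi$ which, with any oracle $\Lambda$, accepts $\langle n\rangle*f$ exactly if $\chi(f,Y_{\Lambda}^{*}(f))$. Apply the above to $(\pi,i)$. As $Y_{\Xi}$ is definable, $\varphi(0,\langle\rangle,\langle\rangle,\langle\rangle)$ holds. So $(0,\emptyset)\in W$ and $0\in B$, which is the required instance for $Y_{\Lambda_{i}}$.
\end{proof}

\subsection{First consequences}
For statements about $\Sigma$-sets, functionals can now be eliminated altogether.

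\begin{cor}[Completeness]
Consider a sentence of second-order arithmetic with additional variables for $\Sigma$-sets. It holds in all $\omega$-models of $\Zo+\BP$ if and only if it holds in all pairs $(M,\II)$, where $M$ is an $\omega$-model of $\Z+\BP$ and $\II$ is an enumeration ideal over $M$.
\end{cor}
\begin{proof}
Every $\omega$-model gives such a pair. If the sentence fails in some pair, apply Theorem \ref{main} to a countable elementary substructure.
\end{proof}

Theorems on the enumeration degrees thus become independence results. As an example, say that a separable Banach space is \emph{$\Sigma$-complete} if every $\Sigma$-set of pairwise intersecting closed rational balls with arbitrarily small radii has a common point.

\begin{cor}
Over $\Zo+\CB+\Delta\CA$, the $\Sigma$-completeness of $\R$ does not imply the $\Sigma$-completeness of $\mathcal{C}[0,1]$.
\end{cor}
\begin{proof}
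Let $N_{x}$ be the set of rational open balls containing $x$. Miller shows in \cite{Mil} that every countable Scott set equals $\{B:B\oplus(\N\setminus B)\leq_{e}N_{x}\}$ for some $x\in\mathcal{C}[0,1]$ such that $N_{x}$ has non-total degree. Take such an $x$ for the sets in $M^{\circ}$, and apply Theorem \ref{main} to $\II=\{B:B\leq_{e}N_{x}\}$. The resulting model satisfies $\Delta\CA$.

In it, $\R$ is $\Sigma$-complete: the common point of the balls is either rational, or has complementary $\Sigma$-sets as its left and right cuts. However, $x$ has no code in $M^{\circ}$, since $N_{x}$ would then have the total degree of that code. So the closures of the balls in $N_{x}$ have no common point in the model.
\end{proof}

\section{Pincherle's theorem in Reverse Mathematics}\label{rm}
We prove Theorem \ref{C} in Sections \ref{equiv} and \ref{four}, and Theorem \ref{B} in Section \ref{dich}.

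\subsection{Pincherle's theorem and bounded choice}\label{equiv}
We first show that Pincherle's theorem is a statement about $\Sigma$-sets.

\begin{thm}\label{eq}
In every $\omega$-model of $\ACAo$, we have $\PIT_{o}'\leftrightarrow\NCCb$.
\end{thm}
\begin{proof}
Assume $\NCCb$ and let $F:C\to\N$ be unbounded. For each $n$, choose a string $\sigma_{n}$ of length $n$ with $(\exists g\in[\sigma_{n}])(F(g)>n)$. By arithmetical comprehension, there is $f\in C$ each of whose initial segments is extended by infinitely many $\sigma_{n}$. Then $F$ is unbounded on every neighbourhood of $f$.

Conversely, let $A$ be an instance of $\NCCb$. Let $T$ be the set of initial segments of the strings $0^{i_{0}}1\,0^{i_{1}}1\cdots0^{i_{n}}1$ with $i_{j}\in A_{j}$ for $j\leq n$. This is an infinite tree and a $\Sigma$-set, say $\sigma\in T\leftrightarrow(\exists f)(Y(f,\sigma)=0)$. As the columns of $A$ are finite, every path through $T$ codes a choice function. Put $F(g)=n$ if
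\[
g=\sigma*1\,0^{n}\,1\,0^{n+1+f(0)}\,1\,0^{n}\,1\,0^{n+1+f(1)}\cdots
\]
for some $\sigma$ of length $n$ and some $f$ with $Y(f,\sigma)=0$, and put $F(g)=0$ otherwise. For $g$ of this shape, $n$ is the least number of zeros that occurs infinitely often between consecutive ones. Hence $n$, $\sigma$, and $f$ are recovered from $g$ using $\mu$, and $F$ belongs to the model.

Since $T$ is infinite, $F$ is unbounded. If $\overline{x}m\notin T$, then $F\leq m$ on $[\overline{x}m]$. So if $T$ had no path, $F$ would be locally bounded, contradicting $\PIT_{o}'$.
\end{proof}

\subsection{Pincherle's theorem and Heine-Borel}\label{four}
By Theorem \ref{main}, it remains to construct four enumeration ideals. Each is generated by one set $A$, built by forcing. A \emph{condition} $p$ is a code for a non-empty family $[p]$ of subsets of $\N$, and $q\leq p$ means $[q]\subseteq[p]$. The first, third, and fourth notions below are versions of Cohen, Hechler, and Silver forcing.
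\begin{itemize}
\item[$\PP_{1}$:] $p$ is a finite sequence of non-empty subsets of $\{0,1\}$. The family $[p]$ consists of all $A$ whose columns are non-empty subsets of $\{0,1\}$ and begin with $p$.
\item[$\PP_{2}$:] $p=(m,U,e)$, where $e\geq1$, $\emptyset\neq U_{n}\subseteq[0,n]$ for all $n$, and $|U_{n}|\to\infty$. The family $[p]$ consists of all $A\subseteq U$ with $A_{n}=U_{n}$ for $n<m$ and $|U_{n}\setminus A_{n}|\leq2^{-e}|U_{n}|$ for all $n$.
\item[$\PP_{3}$:] $p=(m,h)$, where $h$ is a real. The family $[p]$ consists of the sets $A^{g}=\{\langle n,i\rangle:i\geq g(n)\}$, where $g\geq h$ pointwise and $\overline{g}m=\overline{h}m$.
\item[$\PP_{4}$:] $p=(L,U)$, where $L\subseteq U$ and $U\setminus L$ is infinite. The family $[p]$ consists of all $A$ with $L\subseteq A\subseteq U$.
\end{itemize}
In each case $[p]$ has a largest element $\top_{p}$. Moreover, we have:
\begin{equation}\label{top}
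\text{for finite $D$, there is $q\leq p$ such that all $A\in[q]$ agree with $\top_{p}$ on $D$.}
\end{equation}
Indeed, append copies of $\{0,1\}$ in $\PP_{1}$, raise $m$ in $\PP_{2}$ and $\PP_{3}$, and add $D\cap U$ to $L$ in $\PP_{4}$.

Let $M$ be an $\omega$-model and $W\in M$. We say that $q$ \emph{secures} a principle at $W$ if either its hypothesis fails for all $W(A)$ with $A\in[q]$, or a single object in $M$ satisfies its conclusion for all of them. For $\HB$, failure of the hypothesis means that a real in $M$ is left uncovered. For $\Pi\SEP$ and $\NCCb$, we only consider operators all of whose outputs obey the relevant bound. Every instance arises in this way, by discarding the other outputs.

\begin{lem}\label{dense}
Let $M$ be a $\beta$-model of $\Z$, and let $p\in\PP_{r}$, an operator $W$, and a real $g$ belong to $M$. Each of the following can be achieved by some $q\leq p$ in $M$.
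\begin{enumerate}
\item[(0)] For any $r$: secure $\HB$ at $W$.
\item[(1)] For $r=1$: make $g$ fail to be a choice function for any $A\in[q]$.
\item[(2)] For $r=2$: the same; secure $\Pi\SEP$ at $W$; secure $\NCCw$ at $W$.
\item[(3)] For $r=3$: make $\min A_{n}>g(n)$ for some $n$ and all $A\in[q]$; secure $\NCCb$ at $W$.
\item[(4)] For $r=4$: make $A\neq g$ for all $A\in[q]$; secure $\NCC$ at $W$.
\end{enumerate}
\end{lem}
\begin{proof}
We use that $M$ contains witnesses for true $\Sigma^{1}_{1}$-statements, and all $\Pi^{1}_{1}$-sets, with parameters in $M$.

\smallskip

(0) If finitely many strings in $W(\top_{p})$ cover $C$, they lie in $W(D)$ for a finite $D\subseteq\top_{p}$, and we apply \eqref{top}. Otherwise, by weak K\"onig's lemma, some $f\in M\cap C$ has no initial segment in $W(\top_{p})$. It then has none in $W(A)$ for any $A\in[p]$. (Compare the oracles that are low for PA in \cite{GKMS}.)

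\smallskip

(1) Append to $p$ a singleton that omits $g(|p|)$.

\smallskip

(2) Let $p=(m,U,e)$. By adding the two losses in each column, we see that
\begin{equation}\label{half}
A'\in[m,U,e+1]\quad\text{implies}\quad(m,A',e+1)\leq p.
\end{equation}
To defeat $g$, take $n\geq m$ with $|U_{n}|\geq2^{e+1}$ and apply \eqref{half} to $U\setminus\{\langle n,g(n)\rangle\}$.

Now consider $W$. Suppose $W(A')$ has an empty column for some $A'\in[m,U,e+1]$. Then there is such an $A'$ in $M$, and $(m,A',e+1)$ makes the hypothesis of both principles fail, by monotonicity. So suppose there is no such $A'$, and put $q=(m,U,e+2)$. Since $[q]$ is compact, for each $j$ there is a bound on $\min W(A)_{j}$ valid for all $A\in[q]$. This secures $\NCCw$.

In the case of $\Pi\SEP$, for each $j$ some $i<2$ lies in $W(A)_{j}$ for all $A\in[q]$. Otherwise, take $A^{0},A^{1}\in[q]$ with $i\notin W(A^{i})_{j}$ for $i<2$. Then $A^{0}\cap A^{1}\in[m,U,e+1]$ and $W(A^{0}\cap A^{1})_{j}=\emptyset$, contrary to our assumption. For both principles, the relation between $j$ and a suitable number is $\Pi^{1}_{1}$, so the required function is in $M$.

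\smallskip

(3) Let $p=(m,h)$. For the first part, raise $h(m)$ above $g(m)$. For the second, suppose $W(A^{h'})$ has an empty column for some $A^{h'}\in[p]$. Then we can take $h'\in M$ and $q=(m,h')$. Otherwise, for each $j$ some number lies in $W(A)_{j}$ for all $A\in[p]$. This is because there are only finitely many candidates, and $[p]$ is closed under finite intersections. As before, $M$ contains a function selecting such numbers, and we take $q=p$.

\smallskip

(4) Let $p=(L,U)$. For the first part, decide a point of $U\setminus L$ against $g$. For the second, suppose $W(U\setminus F)$ has an empty column for some finite $F\subseteq U\setminus L$. Then take $q=(L,U\setminus F)$. Otherwise, choose by recursion on $j$ a finite set $D^{j}\subseteq U\setminus\{a_{0},\dots,a_{j-1}\}$, a number $i_{j}\in W(D^{j})_{j}$, and a new point $a_{j}\in U\setminus(L\cup D^{0}\cup\dots\cup D^{j})$. This recursion can be done in $M$. No $a_{j}$ lies in $L'=L\cup\bigcup_{j}D^{j}$, so $q=(L',U)$ is a condition. For every $A\in[q]$, the map $j\mapsto i_{j}$ is a choice function for $W(A)$.
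\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The equivalence is Theorem \ref{eq}. For $r=1,\dots,4$, take a descending sequence $(p_{t})$ in $\PP_{r}\cap M^{\circ}$ that meets the countably many requirements of Lemma \ref{dense} for $W,g\in M^{\circ}$. Using \eqref{top}, arrange that membership of each number is eventually decided, and that $m$ tends to infinity in $\PP_{3}$. For $r=1$, also meet every dense subset of $\PP_{1}$ in $M^{\circ}$.

Then $\bigcap_{t}[p_{t}]$ has exactly one element $A$. This follows from compactness for $r\neq3$, and from $m\to\infty$ for $r=3$. Let $\MM_{r}$ be the model given by Theorem \ref{main} for $M^{\circ}$ and the ideal generated by $A$. It is a $\beta$-model of $\Zo+\CB$. The secured principles hold in it, and $A$ is a counterexample to $\Pi\SEP$, $\NCCb$, $\NCCw$, and $\BOOT$, respectively. Finally, $\Delta\CA$ follows from $\HB$.
\end{proof}

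\subsection{Pincherle's theorem and comprehension}\label{dich}
Fix a comprehension axiom $\Gamma$ given by $\theta$ and $\psi$, and put $\Psi(A,Z)=\{n:\psi(n,A,Z)\}$. We isolate a combinatorial property of $\Gamma$ that decides its side of the dichotomy.

Let $\XX$ be the compact space of all sets whose columns are non-empty subsets of $\{0,1\}$. We call the elements of $\PP_{1}$ \emph{strings}. A string $t$ \emph{forces} a statement about $A$ if the statement holds for comeagerly many $A\in[t]$. It \emph{decides} the statement if it forces the statement or its negation.

Given $W$ and $Z$, write $\hat\theta$ and $\hat\psi_{n}$ for the statements $\theta(W(A),Z)$ and $\psi(n,W(A),Z)$. We use the basic facts on arithmetical forcing (see \cite[Ch.\ IV]{Sac}). The forcing relation for these statements and their negations is arithmetical in $W\oplus Z$. There is also a sequence $(E_{k})$ of dense open subsets of $\XX$, arithmetical in $W\oplus Z$, such that for $A\in\bigcap_{k}E_{k}$, each of them is true exactly if an initial segment of $A$ forces it.

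\begin{defi}
The axiom $\Gamma$ is \emph{strong} if there are $W$, $Z$, and a string $s$ such that $s$ forces $\hat\theta$ and no extension of $s$ decides all $\hat\psi_{n}$.
\end{defi}

\begin{lem}\label{strong}
If $\Gamma$ is strong, every $\beta$-model of $\ACAo+\Gamma$ satisfies $\BOOT$.
\end{lem}
\begin{proof}
Being strong is a $\Sigma^{1}_{1}$-statement, so the model contains suitable $W,Z,s$. For strings of equal length, write $u\sqsubseteq u'$ if each entry of $u$ is included in the corresponding entry of $u'$. Two strings \emph{split} if they decide some $\hat\psi_{n}$ in opposite ways.

\smallskip

\emph{Claim.} If $t^{0}$ and $t^{1}$ extend $s$, there are $u^{0}\sqsubseteq u^{1}$ such that $t^{0}u^{0}$ and $t^{1}u^{1}$ split.

\smallskip

Indeed, $t^{0}$ fails to decide some $\hat\psi_{n}$. So there are $v,v'$ of equal length such that $t^{0}v$ forces $\hat\psi_{n}$ and $t^{0}v'$ forces $\neg\hat\psi_{n}$. Let $y$ be the string of that length with all entries $\{0,1\}$, and choose $w$ such that $t^{1}yw$ decides $\hat\psi_{n}$. Take $u^{1}=yw$, and let $u^{0}$ be whichever of $vw$ and $v'w$ gives the opposite decision. This proves the claim.

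\smallskip

We define non-empty strings $a^{0}_{k}\sqsubseteq a^{1}_{k}$ by recursion on $k$. For $\tau\in2^{k}$, write $s_{\tau}=s\,a_{0}^{\tau(0)}\cdots a_{k-1}^{\tau(k-1)}$. Start with $a^{0}_{k}=a^{1}_{k}=\langle\{0,1\}\rangle$. For each $\tau\in2^{k}$ in turn, lengthen them by the claim so that $s_{\tau}a^{0}_{k}$ and $s_{\tau}a^{1}_{k}$ split. Then, for each $\tau\in2^{k}$ and $i<2$ in turn, append the same string to both so that $[s_{\tau}a_{k}^{i}]\subseteq E_{k}$. Both properties survive further lengthening. The construction is computable from a finite jump of $W\oplus Z$, so it belongs to the model.

Let $B$ be any $\Sigma$-set, and let $A\in\XX$ have the columns $s\,a_{0}^{B(0)}a_{1}^{B(1)}\cdots$. Since $a^{0}_{k}\sqsubseteq a^{1}_{k}$, the set $A$ is obtained from $B$ by an enumeration operator in the model. Hence $W(A)$ is a $\Sigma$-set. As $A\in[s]\cap\bigcap_{k}E_{k}$, we have $\theta(W(A),Z)$. By $\Gamma$, the set $X=\Psi(W(A),Z)$ exists.

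Given $\tau=\overline{B}k$, find $n$ on which $s_{\tau}a^{0}_{k}$ and $s_{\tau}a^{1}_{k}$ split. Then $X(n)$ determines $B(k)$. So $B$ is arithmetical in $X\oplus W\oplus Z$, and it exists.
\end{proof}

\begin{lem}\label{weak1}
If $\Gamma$ is not strong, it holds in $\MM_{1}$.
\end{lem}
\begin{proof}
Let $A$ be the generator used for $\MM_{1}$, and let $W,Z\in M^{\circ}$ satisfy $\theta(W(A),Z)$. Some initial segment $s$ of $A$ forces $\hat\theta$, and so does every extension of $s$. As $\Gamma$ is not strong, the strings that decide all $\hat\psi_{n}$ are dense above $s$. They form a set in $M^{\circ}$, so one of them is an initial segment of $A$. Hence $\Psi(W(A),Z)$ is arithmetical in $W\oplus Z$ and belongs to $M^{\circ}$.
\end{proof}

Next, let $\KK$ be the model from \cite[Def.\ 3.15, Theorems 3.16 and 4.3]{NS1}. It consists of the objects Kleene-computable in a normal type two functional $H$, namely the join of the $S^{2}_{k}$ of the constructible universe. It is a $\beta$-model of $\Zo+\QFAC^{0,1}$. It refutes $\NIN$, because Gandy selection assigns to each of its reals an index.

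We need the standard fact that the relations semi-computable in $H$ form a Spector class (see \cite{KM} and \cite[Ch.\ 9]{Mos}). Specifically, we use the following properties.
\begin{itemize}
\item They are closed under number quantifiers. In particular, the $\Sigma$-sets of $\KK$ are semi-computable, by quantifying over indices.
\item They are closed under positive arithmetical inductive definitions in which semi-computable parameters occur positively.
\item A set belongs to $\KK$ exactly if it and its complement are semi-computable.
\item Each semi-computable $A$ has an ordinal-valued norm $\rho$, with $\rho=\infty$ outside $A$, such that the relation $\rho(b)<\rho(a)$ is semi-computable.
\end{itemize}

\begin{lem}\label{weak2}
If $\Gamma$ is not strong, it holds in $\KK$.
\end{lem}
\begin{proof}
Let $A$ be a $\Sigma$-set of $\KK$ and let $Z\in\KK$ be such that $\theta(A,Z)$ holds but $X=\Psi(A,Z)\notin\KK$. We show that $\Gamma$ is strong.

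\smallskip

First of all, we find a total preorder $R$ of $\N$ such that $A$ is an initial segment of $R$ and $X$ is not hyperarithmetical in $R\oplus Z$. The argument follows the Gandy-Kreisel-Tait theorem. Let $\rho$ be a norm on $A$. Let $T$ be the theory, with set constants for $R$ and $Z$, that consists of $\mathsf{ATR}_{0}$, the diagram of $Z$, the statement that $R$ is a total preorder, and the sentences $\neg(a\mathrel{R}b)$ for all $a,b$ with $\rho(b)<\rho(a)$. This theory is semi-computable. It holds in the standard model when $a\mathrel{R}b$ means $\rho(a)\leq\rho(b)$. Hence its closure $T^{\omega}$ under logic and the $\omega$-rule is consistent and semi-computable.

Suppose a formula $\chi(Y)$ is consistent with $T^{\omega}$ and implies, over $T^{\omega}$, all statements `$n\in Y$' for $n\in X$ and `$n\notin Y$' for $n\notin X$. Then $X$ and its complement are semi-computable, which is impossible. So $T^{\omega}$ locally omits the type of $X$. By the $\omega$-rule, it also locally omits the type of a nonstandard number. The omitting types theorem provides an $\omega$-model of $T$ that does not contain $X$. An $\omega$-model of $\mathsf{ATR}_{0}$ is closed under hyperarithmetical reducibility, so its preorder $R$ is as required.

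\smallskip

Secondly, let $\mathcal{I}$ be the Borel set of initial segments $I$ of $R$ with $\theta(I,Z)$. The image of $\mathcal{I}$ under $\Psi(\cdot,Z)$ is $\Sigma^{1}_{1}(R\oplus Z)$ and contains $X$. By the effective perfect set theorem (see \cite[Ch.\ III]{Sac}), it has a perfect subset. On that subset, $\Psi(\cdot,Z)$ has a Baire measurable right inverse into $\mathcal{I}$, by the Jankov-von Neumann theorem (\cite[18.1]{Kec}). This inverse is continuous on a smaller Cantor set. Its image is a Cantor set $\mathcal{J}\subseteq\mathcal{I}$ on which $\Psi(\cdot,Z)$ is continuous and injective.

Let $c:2^{\N}\to\mathcal{J}$ be the homeomorphism given by the splitting nodes of $\mathcal{J}$. It preserves the lexicographic order. The members of $\mathcal{J}$ are linearly ordered by inclusion, so inclusion and the lexicographic order agree on $\mathcal{J}$. Thus $B\subseteq B'$ implies $c(B)\subseteq c(B')$. By continuity, $c(B)$ is the union of the $c(D)$ for finite $D\subseteq B$. Hence there is an enumeration operator $W$ with
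\[
W(A')=c(\{n:A'_{n}=\{0,1\}\})\qquad(A'\in\XX).
\]

Finally, $\theta(W(A'),Z)$ holds for all $A'\in\XX$. The map $A'\mapsto\Psi(W(A'),Z)$ is continuous and is constant on no $[t]$, so no string decides all $\hat\psi_{n}$. Therefore $W$, $Z$, and the empty string show that $\Gamma$ is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\Gamma$ is strong, then (iv) holds by Lemma \ref{strong}. Items (i)--(iii) follow, by Section \ref{princ}, Theorem \ref{eq}, and $\HBU\to\PIT_{\mathsf{u}}$. If $\Gamma$ is not strong, it holds in $\MM_{1}$ and $\KK$ by Lemmas \ref{weak1} and \ref{weak2}. The first model refutes (i) and (iv), and the second refutes (ii) and (iii).

For the last sentence, suppose a set of comprehension axioms implies one of the four statements over $\Zo$. That statement fails in $\MM_{1}$ or in $\KK$, so one of the axioms is strong. By Lemma \ref{strong}, this axiom fails in $\MM_{4}$, where all four statements hold.
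\end{proof}

\section{The role of the second-order part}\label{subtle}
We show that the picture changes for constructible reals, and that the separations do not depend on third-order language.

\subsection{Constructibility and countable choice}
The hypothesis of the following theorem holds when the reals of the model are those of a transitive model of enough of $\ZFC+\mathsf{V}{=}\mathsf{L}$.

\begin{thm}\label{VL}
Let $\MM$ be an $\omega$-model of $\Zo$ whose reals satisfy that some second-order formula defines a well-ordering of the reals with countable initial segments. Then $\Delta\CA$, $\PIT_{o}'$, $\NCC$, and $\QFAC^{0,1}$ are equivalent in $\MM$.
\end{thm}
\begin{proof}
It suffices to derive $\QFAC^{0,1}$ from $\Delta\CA$. The map sending $f$ to the least real listing $f$ and its predecessors is definable, so it belongs to $\MM$. Suppose $(\forall n)(\exists f)(Y(f,n)=0)$. The witnesses for $n$ up to a given one are listed by a real of $\MM$, so there is a least witness $f_{n}$. Using the above map and $\mu$, a functional of $\MM$ decides whether $f=f_{n}$. Hence $\{\langle n,i,j\rangle:f_{n}(i)=j\}$ and its complement are $\Sigma$-sets, and $\Delta\CA$ provides the sequence $(f_{n})_{n\in\N}$.
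\end{proof}

In such models, Pincherle's theorem is equivalent to the choice axiom used for it in \cite{NS1}. Since Lemma \ref{dense} applies to every $\beta$-model of $\Z$, it also follows that $\BP$ cannot be dropped from Theorem \ref{A}.

\subsection{Second-order arithmetic}
For $k=1,2$, the scheme of $\Sigma^{1}_{k}$-separation implies $\Sigma^{1}_{k}$-choice (\cite[V.5.1, V.8.3, VII.6.9]{Sim}), so the distinctions of Theorem \ref{C} among choice principles disappear. We show that they all reappear for $k=3$.

We use the following theorem of Kanovei and Lyubetsky (\cite{KL1}). Let $N$ be a countable transitive model of a large enough finite part of $\ZFC+\mathsf{V}{=}\mathsf{L}$. Let $\mathbb{J}\in N$ be Jensen's forcing, a set of perfect trees that contains the full tree and is closed under restriction to nodes. If $(x_{k})_{k\in\N}$ is generic over $N$ for the finite support product of copies of $\mathbb{J}$, then $\{x_{k}:k\in\N\}$ is a $\Pi^{1}_{2}$-set in the extension.

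Fix such a sequence. Let the label $\ell(x_{k})$ be the position of the first $1$ in $x_{k}$. By genericity, every number is a label. For finite $F$, let $M_{F}$ be the set of reals of $N[x_{k}:k\in F]$. For $A\subseteq\N$, call $F$ \emph{allowed} if $\ell(x_{k})\in A$ for all $k\in F$, and let $M[A]$ be the union of the $M_{F}$ for allowed $F$.

\begin{thm}\label{three}
For every $A\subseteq\N$, the set $M[A]$ is a $\beta$-model of $\Pi^{1}_{2}\CA_{0}$. The subsets of $\N$ that are $\Sigma^{1}_{3}$-definable over $M[A]$ with parameters form exactly the enumeration ideal over $M[A]$ generated by $A$.
\end{thm}
\begin{proof}
By Shoenfield's theorem, $\Sigma^{1}_{2}$-formulas are absolute between each $M_{F}$ and the full extension, and hence also for the directed union $M[A]$. This gives the first statement. By mutual genericity, $x_{k}\in M_{F}$ exactly if $k\in F$. So $A$ is the set of labels of those reals in $M[A]$ that satisfy the $\Pi^{1}_{2}$-definition of $\{x_{k}:k\in\N\}$. Thus $A$, and each $W(A)$ with $W\in M[A]$, is $\Sigma^{1}_{3}$ over $M[A]$.

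Conversely, let $\varphi(n)$ be $\Sigma^{1}_{3}$ with parameters in $M_{F_{0}}$, where $F_{0}$ is allowed. It holds in $M[A]$ exactly if it holds in $M_{F}$ for some allowed $F\supseteq F_{0}$. Working in $N[x_{k}:k\in F_{0}]$, put $(n,D)$ in $W$ if, for some $j$, a condition $(T_{1},\dots,T_{j})\in\mathbb{J}^{j}$ forces $\varphi(n)$ and the stem of each $T_{i}$ determines a label in $D$.

If $\varphi(n)$ holds in $M_{F}$ for an allowed $F\supseteq F_{0}$, the forcing theorem gives $n\in W(A)$. Now let $(T_{1},\dots,T_{j})$ witness $n\in W(A)$. By genericity, there are distinct $k_{1},\dots,k_{j}\notin F_{0}$ such that $T_{i}$ belongs to the generic filter at coordinate $k_{i}$. Then $F=F_{0}\cup\{k_{1},\dots,k_{j}\}$ is allowed, and $\varphi(n)$ holds in $M_{F}$.
\end{proof}

\begin{cor}
Over $\Pi^{1}_{2}\CA_{0}$ plus $\Sigma^{1}_{3}$-separation, the first of the following schemes is unprovable, and none implies the next, even in $\beta$-models.
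\begin{enumerate}
\item[(1)] $\Pi^{1}_{3}$-separation.
\item[(2)] Bounded numerical choice for $\Sigma^{1}_{3}$-formulas.
\item[(3)] Numerical choice for $\Sigma^{1}_{3}$-formulas.
\item[(4)] $\Pi^{1}_{3}$-comprehension.
\end{enumerate}
In particular, $\Delta^{1}_{3}\CA_{0}$ does not prove $\Pi^{1}_{3}$-separation.
\end{cor}
\begin{proof}
For $r=1,\dots,4$, we repeat the construction of $A$ from Section \ref{four}, now letting the model grow. At step $t$ we have a finite set $F_{t}$ and a condition $p_{t}\in\PP_{r}\cap M_{F_{t}}$, starting from $F_{0}=\emptyset$. Use \eqref{top} to decide whether $\ell(x_{t})\in A$, and add $t$ to $F_{t}$ if the answer is positive. Then meet the next requirement by applying Lemma \ref{dense} to $M_{F_{t+1}}$, which is a $\beta$-model of $\Z$. The bookkeeping ensures that all $W$ and $g$ in $\bigcup_{t}M_{F_{t}}$ are eventually treated. A requirement, once met, stays met in larger models.

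For the resulting set $A$ we have $\bigcup_{t}M_{F_{t}}=M[A]$. By Theorem \ref{three}, this model satisfies $\HB$ and behaves as in row $r$ of Theorem \ref{C}, with $\Sigma^{1}_{3}$-sets in place of $\Sigma$-sets and $\NCCb$ in place of $\PIT_{o}'$. Finally, $\HB$ yields $\Sigma^{1}_{3}$-separation as in Section \ref{princ}.
\end{proof}

\end{document}
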